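\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\vphi}{\varphi}
\newcommand{\BA}{\mathbb{A}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\Ik}{\mathrm{Ik}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\bs}{\backslash}
\newcommand{\half}{\tfrac12}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the weak second term identity]{A short proof of the weak second term identity of the regularized Siegel-Weil formula for unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
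We reprove W.~Xiong's weak second term identity, with its explicit constant, for the dual pair $(U(n,n),U(r,r))$ in the range $r+1\leq n\leq 2r-1$. For the spherical Schwartz function, the three families of automorphic forms in the identity are multiples of the restrictions of one holomorphic function $\CF(x,y)$ to the diagonal and to the two axes. The identity is then the chain rule for $\CF$ at the origin.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a CM extension $E/F$ of number fields, and the dual pair formed by $G=U(n,n)$ and the isometry group $H$ of the $2r$-dimensional split hermitian space $V$. A Schwartz function $\vphi\in S(V^n(\BA))$ determines a Siegel Eisenstein series $E^{(n,n)}(g,s;\Phi_\vphi)$ on $G$ and a theta function on $G\times H$. For $n<r$, a theorem of Weil \cite{W1} says that the value of the first at $\rho_{n,r}=(2r-n)/2$ is the average of the second over $H(F)\bs H(\BA)$. For $n\geq r$ this average can diverge. Kudla-Rallis \cite{KR} and Ichino \cite{Ich} replace it by a meromorphic family $\CE^{(n,r)}(g,s;\vphi)$, to be studied at $s=r/2$. For $n\geq 2r$, the leading terms of the two families were compared by Ichino \cite{Ich} and Yamana \cite{Y}.

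Our subject is the range $r+1\leq n\leq 2r-1$, where the expansions read
\begin{align*}
E^{(n,n)}(\rho_{n,r}+t;\Phi_\vphi)&=A^{(n,r)}_{-1}(\vphi)\,t^{-1}+A^{(n,r)}_0(\vphi)+\cdots,\\
\CE^{(n,r)}(\tfrac r2+t;\vphi)&=B^{(n,r)}_{-2}(\vphi)\,t^{-2}+B^{(n,r)}_{-1}(\vphi)\,t^{-1}+B^{(n,r)}_0(\vphi)+\cdots .
\end{align*}
With the notation of Section \ref{sec:notation}, put
\begin{equation}\label{eq:C}
C_{n,r}=|D_E|^{\frac{n(n-2r)}{2}}\prod_{i=0}^{2r-n-1}\frac{\xi_E(-i)}{\xi_F(2r-2i-1,\eta)\,\xi_F(2r-2i)} .
\end{equation}
We give a new proof of the main theorem of Xiong \cite[Theorem 5.4]{X}.

\medskip
{\bf Weak second term identity} (see Theorem \ref{thm:weak}):
Let $r+1\leq n\leq 2r-1$. Every $\vphi$ in the $G(\BA)$-span of the spherical Schwartz function satisfies
$$B^{(n,r)}_{-1}(\vphi)+C_{n,r}\,B^{(n,n-r)}_0(\Ik(\vphi))\equiv A^{(n,r)}_0(\vphi)\mod \mathrm{Im}(A^{(n,r)}_{-1}),$$
where $\Ik$ is Ikeda's map.

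\medskip
The same argument gives the identity between the leading terms.

\medskip
{\bf Weak first term identity} (see Theorem \ref{thm:weak}):
For the same $n$, $r$ and $\vphi$,
$$A^{(n,r)}_{-1}(\vphi)=B^{(n,r)}_{-2}(\vphi)=-C_{n,r}\,B^{(n,n-r)}_{-1}(\Ik(\vphi)).$$

\medskip
The idea is as follows. Put $r'=n-r$, let $\bE(\lambda)$ be the spherical Eisenstein series attached to the Borel subgroup of $G$, and set
$$\CF(x,y)=x\,\bE\bigl(y-r'+\half,\ldots,y-\half,\ x+\half,\ldots,x+r-\half\bigr).$$
A count of roots shows that $\CF$ is holomorphic at the origin. Up to explicit scalar factors, $\CF(t,t)$ is the Siegel Eisenstein series, $\CF(t,0)$ is $\CE^{(n,r)}$, and $\CF(0,-t)$ is $\CE^{(n,r')}$. The second term identity says that the derivative of $\CF$ along the diagonal is the sum of its two partial derivatives.

A spherical second term identity was first stated by Kudla \cite{K}, for symplectic groups. Gan and Takeda \cite{GT} proved one for orthogonal groups, and \cite{X} carries their method over to unitary groups. Gan, Qiu and Takeda \cite{GQT} refined that method to cover all classical dual pairs and all Schwartz functions; see also Lu \cite{Lu}. These proofs start from the Siegel-Weil formula in the boundary case, here $n=2r$. They then lower $n$ one step at a time, by taking constant terms along a maximal parabolic subgroup and sorting the resulting Laurent coefficients. Our proof of the spherical identity has no induction, needs no constant term formula along a maximal parabolic subgroup, and assumes no case of the Siegel-Weil formula. The passage from the spherical function to its span is the usual one, by equivariance. We do not reprove the extension to arbitrary Schwartz functions obtained in \cite{GQT}.

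Section \ref{sec:notation} fixes notation and Section \ref{sec:sides} describes the two sides of the formula. The main argument is in Section \ref{sec:spherical}, and the theorem is deduced in Section \ref{sec:weak}. An appendix compares two Haar measures.

Several ingredients are borrowed. The entire normalization of $\bE(\lambda)$ in Lemma \ref{lem:entire}, and its use to compare \emph{leading} terms of degenerate Eisenstein series, go back to Ikeda \cite{Ik}. That method was developed for exceptional groups by Halawi \cite{Ha} and Halawi-Segal \cite{HS}; see also Jiang \cite{J} for such first term identities. What we add is the plane $(x,y)$, on which the \emph{second} terms can be compared as well. The unfolding in Section \ref{sec:sides} is that of Kudla-Rallis, and the appendix follows the volume computations of Langlands \cite{L} and Lai \cite{Lai}.

\section{Notation and preliminaries}\label{sec:notation}

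Our normalizations are those of \cite{X}. Throughout, $r+1\leq n\leq 2r-1$ and $r'=n-r$, so that $1\leq r'<r$. The letter $\ell$ denotes an integer with $1\leq \ell\leq n$.

\subsection{Spaces and groups}
The field $F$ is totally real, and $E$ is a totally imaginary quadratic extension of it. Their adele rings are $\BA$ and $\BA_E$, and $\|\cdot\|$ is the idele norm of $E$. We fix a non-trivial character $\psi$ of $\BA/F$. Additive measures are self-dual for $\psi$ and $\psi_E=\psi\circ\mathrm{tr}_{E/F}$.

The group $G$ acts on the right on $\CW=M_{1,2n}(E)$, preserving the skew-hermitian form $\langle\,,\rangle$ with matrix $\left(\begin{smallmatrix}&1_n\\-1_n&\end{smallmatrix}\right)$. Its maximal compact subgroup $K_G$ has components $G_v\cap GL_{2n}(\CO_{E_v})$ at finite places and $G_v\cap U(2n)$ at real places. Let $x_\ell=(0_{\ell\times n},1_\ell,0_{\ell\times(n-\ell)})$. The stabilizer $P_\ell$ of the row space of $x_\ell$ is a parabolic subgroup with Levi factor $M_\ell\cong R_{E/F}GL_\ell\times U(n-\ell,n-\ell)$.

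Let $V_\ell=M_{2\ell,1}(E)$ carry the hermitian form with matrix $\left(\begin{smallmatrix}&1_\ell\\1_\ell&\end{smallmatrix}\right)$, so that $V=V_r$. When $\ell$ is understood we write $H=U(V_\ell)$. Its Siegel parabolic subgroup is $P_H=M_HN_H$, where $M_H$ consists of the matrices $m(a)=\mathrm{diag}(a,{}^t\bar a^{-1})$ with $a\in R_{E/F}GL_\ell$.

\subsection{Zeta functions}
For $k=E$ or $F$, let $\zeta_k$ be the Dedekind zeta function including its archimedean factors, let $D_k$ be the discriminant, and put $\xi_k(s)=|D_k|^{s/2}\zeta_k(s)$. Then $\xi_k(s)=\xi_k(1-s)$. The only poles of $\xi_k$ are simple ones at $0$ and $1$, and it vanishes at no integer. The symbols $\xi_k(0)$ and $\xi_k(1)$ stand for the residues, so that $\xi_k(0)=-\xi_k(1)$.

Let $\eta$ be the quadratic character of $E/F$. We write $\xi_F(s,\eta^i)$ for $\xi_F(s)$ when $i$ is even, and for $\xi_E(s)/\xi_F(s)$ when $i$ is odd.

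\subsection{Weil representation}
Let $\omega$ be the Weil representation of $G(\BA)\times H(\BA)$ attached to $\psi$ and to trivial splitting characters. Let $S(V_\ell^n(\BA))$ be the space of Schwartz functions that are polynomials in the Fock model at infinity. As usual, the action of $G(\BA)$ on such a space means, at infinity, the action of the Lie algebra and of the maximal compact subgroup.

The partial Fourier transform
$$\hat\vphi(a,b)=\int_{M_{\ell,n}(\BA_E)}\vphi\begin{pmatrix}x\\a\end{pmatrix}\psi_E(\mathrm{tr}(b\,{}^t\bar x))\,dx$$
is a function on $M_{\ell,2n}(\BA_E)$. In this mixed model, for $g\in G(\BA)$ and $u\in N_H(\BA)$,
\begin{equation}\label{eq:mixed}
\omega(g,m(a))\hat\vphi(x)=\|\det a\|^n\hat\vphi({}^t\bar a\,xg),\qquad
\omega(u)\hat\vphi(x)=\psi_{\langle x,x\rangle}(u)\,\hat\vphi(x).
\end{equation}
Here $T\mapsto\psi_T$ is the usual parametrization of the characters of $N_H(\BA)$ by skew-hermitian matrices. The theta function is
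$$\theta(g,h;\vphi)=\sum_{x\in M_{\ell,2n}(E)}\omega(g,h)\hat\vphi(x).$$

\subsection{Spherical Schwartz function and Ikeda's map}
On any space of matrices over $\BA_E$, let $\phi^0$ be the product of the characteristic functions of the integral matrices at the finite places and of the Gaussians $\exp(-2\pi\,\mathrm{tr}(x\,{}^t\bar x))$ at the infinite places. The integral of $\phi^0$ over $M_{p,q}(\BA_E)$ is $|D_E|^{-pq/2}$. The {\sl spherical Schwartz function} $\vphi^0_\ell$ is defined by $\hat\vphi^0_\ell=\phi^0$. It is $K_G$-invariant, and Fourier inversion gives
$$\vphi_\ell^0(0)=\delta_\ell,\qquad\text{where }\delta_\ell=|D_E|^{-\ell n/2}.$$
Each local component of $\vphi^0_\ell$ is a multiple of the characteristic function attached to a lattice in $V_{\ell,v}$, or of the Gaussian attached to a majorant. The stabilizers of these lattices and majorants form a maximal compact subgroup $K$ of $H(\BA)$. It fixes $\vphi_\ell^0$, and $H(\BA)=P_H(\BA)K$. We give $K$ volume $1$ and put $\vphi_K=\int_K\omega(k)\vphi\,dk$.

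Write $V_r=X\oplus V_{r'}\oplus X^*$, where $X$ and $X^*$ are dual isotropic coordinate subspaces of dimension $r-r'$. {\sl Ikeda's map} is
$$\Ik:S(V_r^n(\BA))\to S(V_{r'}^n(\BA)),\qquad \Ik(\vphi)(x)=\int_{X^n(\BA)}\vphi_K(y+x)\,dy.$$
In the mixed model, it restricts $\hat\vphi_K$ to the matrices whose first $r-r'$ rows vanish. Hence it commutes with $G(\BA)$, and $\Ik(\vphi^0_r)=\vphi^0_{r'}$.

\section{The two sides of the regularized Siegel-Weil formula}\label{sec:sides}

\subsection{Eisenstein series}
Write $g\in G(\BA)$ as $pk$ with $p\in P_\ell(\BA)$ and $k\in K_G$, and put $|a_\ell(g)|=\|\det a\|$, where $a$ is the $GL_\ell$-component of $p$. The {\sl spherical Eisenstein series} is the meromorphic continuation of
$$E^{(n,\ell)}(g,s)=\sum_{\gamma\in P_\ell(F)\bs G(F)}|a_\ell(\gamma g)|^{s+n-\frac\ell2}.$$
We often omit $g$. For $\vphi\in S(V_r^n(\BA))$, the series $E^{(n,n)}(g,s;\Phi_\vphi)$ is formed in the same way from the section
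$$\Phi_\vphi(g,s)=|a_n(g)|^{s-\rho_{n,r}}\,\omega(g)\vphi(0).$$
In particular,
\begin{equation}\label{eq:siegel}
E^{(n,n)}(s;\Phi_{\vphi^0_r})=\delta_r\,E^{(n,n)}(s).
\end{equation}

The pole of $E^{(n,n)}(s;\Phi_\vphi)$ at $\rho_{n,r}$ is at most simple \cite{Tan}. We denote the Laurent coefficients there by $A^{(n,r)}_d(\vphi)$, and let $\CR=\mathrm{Im}(A^{(n,r)}_{-1})$ be the space of all $A^{(n,r)}_{-1}(\vphi)$. In Section \ref{sec:weak}, and only there, we use the standard equivariance property \cite[Proposition 6.4]{GQT}:
\begin{equation}\label{eq:equiv}
\text{$A^{(n,r)}_{-1}$ is $G(\BA)$-equivariant, and $A^{(n,r)}_0$ is $G(\BA)$-equivariant modulo $\CR$.}
\end{equation}
This concerns the Siegel Eisenstein series alone. It reflects the vanishing of $g\cdot\Phi_\vphi-\Phi_{\omega(g)\vphi}$ at $s=\rho_{n,r}$, and it is taken as known at the same point in \cite{X}.

\subsection{Regularized theta integral}
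Let $H=U(V_\ell)$. Put $\Psi(um(a)k,s)=\|\det a\|^{s+\ell/2}$ for $u\in N_H(\BA)$ and $k\in K$, and
$$E_H(h,s)=\sum_{\gamma\in P_H(F)\bs H(F)}\Psi(\gamma h,s).$$
At $s=\ell/2$ this series has a simple pole, whose residue is a constant $\kappa$.

Normalize $dh$ and $du$ by giving volume $1$ to $H(F)\bs H(\BA)$ and to $N_H(F)\bs N_H(\BA)$. On $GL_\ell(\BA_E)$ take the Tamagawa measure
\begin{equation}\label{eq:tam}
d^\times a=(\Res_{s=1}\zeta_E)^{-1}\prod_v\zeta_{E_v}(1)\,\|\det a_v\|^{-\ell}\,da_v .
\end{equation}
Then $d_lp=\|\det a\|^{-\ell}du\,d^\times a$, for $p=um(a)$, is a left Haar measure on $P_H(\BA)$. The following known comparison is proved directly in the appendix.

\begin{lem}\label{lem:measure}
We have $dh=\kappa\,d_lp\,dk$.
\end{lem}

We recall the regularization from \cite[\S 2]{Ich}. Given $\vphi\in S(V_\ell^n(\BA))$, one chooses a good finite place $v$ and a certain spherical Hecke operator $z$ at $v$. It can be realized on either member of the dual pair, and we realize it on $H$. The function $\omega(z)\hat\vphi$ vanishes on matrices of rank less than $\ell$, and $\theta(g,h;\omega(z)\vphi)$ decreases rapidly in $h$. The operator $z$ acts on $\Psi(\cdot,s)$ by a scalar $P_z(s)=P_z(-s)$, which is not identically zero. The {\sl regularized theta integral} and its Laurent coefficients are defined by
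\begin{align*}
\CE^{(n,\ell)}(g,s;\vphi)&=\frac1{\kappa P_z(s)}\int_{H(F)\bs H(\BA)}\theta(g,h;\omega(z)\vphi)\,E_H(h,s)\,dh\\
&=\sum_d B_d^{(n,\ell)}(\vphi)(g)\,(s-\tfrac\ell2)^d .
\end{align*}
The next statement is well known (see \cite[\S 5.5]{KR}, \cite[\S 7]{GI} and \cite[Lemma 3.4]{X}); we include its proof.

\begin{lem}\label{lem:unfold}
Every map $B_d^{(n,\ell)}$ is $G(\BA)$-equivariant, and
$$\CE^{(n,\ell)}(\tfrac\ell2+t;\vphi^0_\ell)=\delta_\ell\,|D_E|^{-\ell t/2}\prod_{i=1}^\ell\frac{\xi_E(t+n-\ell+i)}{\xi_E(i)}\cdot E^{(n,\ell)}(\tfrac\ell2+t).$$
\end{lem}

\begin{proof}
Take $\mathrm{Re}(s)$ large, and put
$$f(g,s;\vphi)=\int_{GL_\ell(\BA_E)}\hat\vphi(a\,x_\ell\, g)\,\|\det a\|^{s+n-\frac\ell2}\,d^\times a .$$
Unfold $E_H$ and apply Lemma \ref{lem:measure}. By \eqref{eq:mixed}, integration over $N_H(F)\bs N_H(\BA)$ keeps the terms of the theta series with $\langle x,x\rangle=0$. Among these, only the $x$ of rank $\ell$ contribute. They are the matrices $\alpha x_\ell\gamma$ with $\alpha\in GL_\ell(E)$ and $\gamma\in P_\ell(F)\bs G(F)$. Thus
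$$P_z(s)\,\CE^{(n,\ell)}(g,s;\vphi)=\sum_\gamma f(\gamma g,s;\omega(z)\vphi_K).$$
By \eqref{eq:mixed} again, $h\mapsto f(g,s;\omega(h)\vphi_K)$ is a multiple of $\Psi(h,-s)$, so $z$ multiplies it by $P_z(s)$. Therefore
$$\CE^{(n,\ell)}(g,s;\vphi)=\sum_{\gamma\in P_\ell(F)\bs G(F)}f(\gamma g,s;\vphi_K),$$
which is $G(\BA)$-equivariant in $\vphi$.

For $\vphi=\vphi_\ell^0$ and $s=\ell/2+t$, the function $f$ is $|a_\ell(g)|^{s+n-\ell/2}$ times $\int\phi^0(a)\|\det a\|^{n+t}d^\times a$. The local integrals are
$$\int_{M_{\ell,\ell}(E_v)}\phi^0_v(a)\|\det a\|^{\sigma}\,da=\prod_{i=1}^\ell\frac{\zeta_{E_v}(\sigma+i)}{\zeta_{E_v}(i)}\int_{M_{\ell,\ell}(E_v)}\phi_v^0(a)\,da .$$
Indeed, the Iwasawa decomposition gives the dependence on $\sigma$, and $\sigma=0$ gives the constant. Take $\sigma=t+n-\ell$ and multiply over $v$, using \eqref{eq:tam}. On passing from $\zeta_E$ to $\xi_E$, the power of the discriminant becomes $|D_E|^{-\ell^2/2-\ell\sigma/2}=\delta_\ell|D_E|^{-\ell t/2}$.
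\end{proof}

\section{Spherical second term identity}\label{sec:spherical}

\subsection{The Borel Eisenstein series}
Let $B=\bigcap_\ell P_\ell$ be the standard Borel subgroup of $G$. For $\lambda\in\BC^n$, let $f_\lambda$ be the right $K_G$-invariant function on $G(\BA)$ whose value at an element of $B(\BA)$ with diagonal $(a_1,\ldots,a_n,\bar a_1^{-1},\ldots,\bar a_n^{-1})$ is $\prod_i\|a_i\|^{\lambda_i+n-i+1/2}$. Put
$$\bE(g,\lambda)=\sum_{\gamma\in B(F)\bs G(F)}f_\lambda(\gamma g).$$
The Weyl group $W$ acts on $\lambda$ by signed permutations. We regard the positive roots as the linear forms
$$\lambda_i-\lambda_j\quad(i<j),\qquad\qquad\lambda_i+\lambda_j\quad(i\leq j),$$
and call them {\sl differences} and {\sl sums}. The rank one subgroup attached to $2\lambda_i$ is $SL_2$ over $F$, and those attached to the other roots are $SL_2$ over $E$. Accordingly, let $\xi_\alpha=\xi_F$ for $\alpha=2\lambda_i$, and $\xi_\alpha=\xi_E$ otherwise. Put
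$$c_\alpha(t)=\frac{\xi_\alpha(t)}{\xi_\alpha(t+1)},\qquad c(w,\lambda)=\prod_{\alpha>0,\ w\alpha<0}c_\alpha(\alpha(\lambda)).$$
The group $K_G$ meets each simple $SL_2$ in its standard maximal compact subgroup. So the standard intertwining operator $M(w,\lambda)$ sends $f_\lambda$ to $c(w,\lambda)f_{w\lambda}$; this is the Gindikin-Karpelevich formula.

We need two facts from the general theory of Eisenstein series.

\begin{itemize}
\item[(E1)] The series $\bE(\lambda)$ continues meromorphically to $\BC^n$ and satisfies $\bE(\lambda)=c(w,\lambda)\bE(w\lambda)$. Its constant term along $B$ is $\sum_{w\in W}c(w,\lambda)f_{w\lambda}$. See \cite[II.1.7, IV.1.8, IV.1.10]{MW}.

\item[(E2)] An automorphic form whose cuspidal components vanish along all standard parabolic subgroups other than $B$, such as $\bE(\lambda)$ or $E^{(n,\ell)}(s)$, is determined by its constant term along $B$. In consequence, the product of $\bE(\lambda)$ with a meromorphic function of $\lambda$ is holomorphic wherever its constant term is. See \cite[I.3.4, I.4.10, IV.1.9]{MW}.
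\end{itemize}

Each $c_\alpha$ is holomorphic at the negative integers. Suppose that every positive root which is constant on a given affine subspace takes a negative integer value there. By (E2), $\bE$ is then holomorphic at the generic points of that subspace, as are all the $c(w,\lambda)$. Every line and plane to which we restrict $\bE$ below has this property.

\subsection{Two lemmas}
Define
$$\Lambda_\alpha(t)=(t^2-1)\,\xi_\alpha(t+1),\qquad\Lambda(\lambda)=\prod_{\alpha>0}\Lambda_\alpha(\alpha(\lambda)).$$
The only pole of $\Lambda_\alpha$ is at $t=0$. At the integers, the orders of vanishing are as follows.
\begin{equation}\label{eq:orders}
\begin{array}{c|cccc}
 & t=1& t=0& t=-1&\text{other integers}\\ \hline
\Lambda_\alpha(t)&1&-1&0&0\\
c_\alpha(t)&-1&0&1&0
\end{array}
\end{equation}

\begin{lem}[cf. \cite{Ik}]\label{lem:entire}
The function $\Lambda(\lambda)\bE(\lambda)$ is entire.
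\end{lem}

\begin{proof}
The functional equation of $\xi_\alpha$ gives $\Lambda_\alpha(t)c_\alpha(t)=\Lambda_\alpha(-t)$, so $\Lambda(\lambda)c(w,\lambda)=\Lambda(w\lambda)$. The constant term of $\Lambda\bE$ is therefore $\sum_w\Lambda(w\lambda)f_{w\lambda}$, which is $W$-invariant. Its product with $\prod_{\alpha>0}\alpha(\lambda)$ is entire and changes sign under every reflection, hence vanishes on every hyperplane $\alpha(\lambda)=0$. So the constant term is entire, and (E2) applies.
\end{proof}

Introduce the increasing segments
$$\Delta^+_\ell(x)=(x+\half,\ldots,x+\ell-\half),\qquad\Delta^-_\ell(y)=(y-\ell+\half,\ldots,y-\half),$$
with $\Delta_0^-$ empty.

\begin{lem}\label{lem:degenerate}
We have $E^{(n,\ell)}(\tfrac\ell2+t)=\bE(\Delta_\ell^+(t),\Delta^-_{n-\ell}(0))$.
\end{lem}

\begin{proof}
Let $\lambda$ be the parameter on the right, with $\mathrm{Re}(t)$ large. Then $f_\lambda=|a_\ell|^{n+t}$ is the section defining the left side. By the Bruhat decomposition, the constant term of the left side along $B$ is $\sum_w M(w,\lambda)f_\lambda=\sum_w c(w,\lambda)f_{w\lambda}$, where $w$ runs over the elements that keep the simple roots of $M_\ell$ positive.

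The positive roots of $M_\ell$ take negative integer values at $\lambda$, and the other positive roots have large real part. So every $c_\alpha$ is holomorphic at $\alpha(\lambda)$. The simple roots of $M_\ell$ take the value $-1$, where $c_\alpha$ vanishes. Hence $c(w,\lambda)=0$ for all remaining $w$. The two sides thus have the same constant term, and they agree by (E2).
\end{proof}

\subsection{A function of two variables}
Put
$$\nu_\ell(x,y)=(\Delta^-_{n-\ell}(y),\Delta^+_\ell(x)),\qquad\CF(x,y)=x\,\bE(\nu_r(x,y)).$$

\begin{prop}\label{prop:main}
The function $\CF$ is holomorphic at $(0,0)$. There are scalar functions $e_1(t)$ and $e_2(t)$, holomorphic at $t=0$ with value $1$, such that
\begin{align}
E^{(n,n)}(\rho_{n,r}+t;\Phi_{\vphi_r^0})&=\delta_r\,t^{-1}\,\CF(t,t),\label{eq:diag}\\
\CE^{(n,r)}(\tfrac r2+t;\vphi^0_r)&=\delta_r\,t^{-2}\,e_1(t)\,\CF(t,0),\label{eq:xaxis}\\
C_{n,r}\,\CE^{(n,r')}(\tfrac{r'}2+t;\vphi^0_{r'})&=-\delta_r\,t^{-1}\,e_2(t)\,\CF(0,-t).\label{eq:yaxis}
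\end{align}
\end{prop}

\begin{proof}
Call a scalar function of $(x,y)$ a {\sl unit} if it is holomorphic and non-zero at the origin.

\smallskip
{\it Step 1: holomorphy.}
We evaluate the positive roots at $\nu_r(x,y)$. At the origin, the differences are negative integers. The sums are
$$2x+i+i'-1,\qquad 2y-j-j'+1,\qquad x+y+i-j,$$
where $1\leq i\leq i'\leq r$ and $1\leq j\leq j'\leq r'$. Since $r>r'$, the sums whose value at the origin is $1$, $0$ or $-1$ are the following.
\begin{equation}\label{eq:count}
\begin{array}{c|ccccc}
\text{sum}&2x+1&x+y+1&x+y&x+y-1&2y-1\\ \hline
\text{number of roots}&1&r'&r'&r'-1&1
\end{array}
\end{equation}
By \eqref{eq:orders}, $\Lambda(\nu_r(x,y))$ is a unit times $x\,(x+y)^{r'}(x+y)^{-r'}=x$. By Lemma \ref{lem:entire}, $\CF$ is holomorphic at the origin.

\smallskip
{\it Step 2: the diagonal and the first axis.}
We have $\nu_r(t,t)=\Delta_n^+(t-r')$ and $\rho_{n,r}=n/2-r'$. So \eqref{eq:diag} follows from \eqref{eq:siegel} and Lemma \ref{lem:degenerate}.

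Next, interchange the two segments in Lemma \ref{lem:degenerate}. By (E1), this produces the factor
$$\prod_{i=1}^\ell\prod_{j=1}^{n-\ell}\frac{\xi_E(t+i+j-1)}{\xi_E(t+i+j)}=\prod_{i=1}^\ell\frac{\xi_E(t+i)}{\xi_E(t+n-\ell+i)} .$$
Its denominator cancels the numerator in Lemma \ref{lem:unfold}, and we get
\begin{equation}\label{eq:theta}
\begin{aligned}
\CE^{(n,\ell)}(\tfrac\ell2+t;\vphi^0_\ell)&=\delta_\ell\,|D_E|^{-\ell t/2}\prod_{i=1}^\ell\frac{\xi_E(t+i)}{\xi_E(i)}\cdot\bE(\nu_\ell(t,0))\\
&=\delta_\ell\,t^{-1}(1+O(t))\,\bE(\nu_\ell(t,0)).
\end{aligned}
\end{equation}
The case $\ell=r$ is \eqref{eq:xaxis}.

\smallskip
{\it Step 3: the second axis.}
Let $w_0\lambda=(-\lambda_n,\ldots,-\lambda_1)$. Then $w_0\nu_r(x,y)=\nu_{r'}(-y,-x)$, and the positive roots that $w_0$ makes negative are exactly the sums. By \eqref{eq:orders} and \eqref{eq:count},
$$c(w_0,\nu_r(x,y))=\frac{y}{x(x+y)}\,u(x,y)$$
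for a unit $u$. So (E1) gives
$$\CF(x,y)=\frac{y}{x+y}\,u(x,y)\,\bE(\nu_{r'}(-y,-x)).$$
For small $t\neq0$, each factor on the right is holomorphic at $(0,-t)$, and
$$\CF(0,-t)=u(0,-t)\,\bE(\nu_{r'}(t,0)).$$
Together with \eqref{eq:theta} for $\ell=r'$, this proves \eqref{eq:yaxis} once we know that
\begin{equation}\label{eq:u}
C_{n,r}=-u(0,0)\,\delta_r/\delta_{r'}.
\end{equation}

\smallskip
{\it Step 4: the constant.}
Take $x=y=t/2$, so that $\lambda_i+\lambda_j=t-2r'+i+j-1$. For fixed $j$, the factors of $c(w_0,\lambda)$ with $i<j$ telescope. Therefore
\begin{align*}
\frac{u(t/2,t/2)}{t}&=\prod_{j=1}^n\frac{\xi_E(t-2r'+j)}{\xi_E(t-2r'+2j-1)}\cdot\frac{\xi_F(t-2r'+2j-1)}{\xi_F(t-2r'+2j)}\\
&=\prod_{i=1-2r'}^{r-r'}\xi_E(t+i)\Big/\prod_{i=1-2r'}^{2r}\xi_F(t+i,\eta^i).
\end{align*}
For $i\leq0$ we have $\xi_E(t+i)/\xi_F(t+i,\eta^i)=\xi_F(1-i-t,\eta^{1-i})$. At $t=0$, these quotients cancel the factors of the denominator with $1\leq i\leq 2r'$, all of which are finite and non-zero. Multiplying by $t$ and letting $t\to0$, we find
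$$u(0,0)=\prod_{i=1}^{r-r'}\xi_E(i)\Big/\prod_{i=2r'+1}^{2r}\xi_F(i,\eta^i).$$
Now $r-r'=2r-n$ and $\delta_r/\delta_{r'}=|D_E|^{n(n-2r)/2}$. Also $\xi_E(1)=-\xi_E(0)$, while $\xi_E(i)=\xi_E(1-i)$ for $i\geq2$. Comparing with \eqref{eq:C} gives \eqref{eq:u}.
\end{proof}

\subsection{Spherical first and second term identities}

\begin{thm}\label{thm:spherical}
[Spherical first and second term identities]
We have
$$A^{(n,r)}_{-1}(\vphi_r^0)=B^{(n,r)}_{-2}(\vphi_r^0)=-C_{n,r}\,B^{(n,r')}_{-1}(\vphi^0_{r'})$$
and
$$B^{(n,r)}_{-1}(\vphi_r^0)+C_{n,r}\,B^{(n,r')}_0(\vphi^0_{r'})\equiv A^{(n,r)}_0(\vphi_r^0)\mod\BC\cdot A^{(n,r)}_{-1}(\vphi_r^0).$$
\end{thm}

\begin{proof}
Insert the Taylor expansion $\delta_r\CF(x,y)=\CF_0+x\CF_1+y\CF_2+\cdots$ in Proposition \ref{prop:main}. The leading coefficients show that the three terms of the first identity all equal $\CF_0$. Modulo $\BC\CF_0$, the next coefficients are
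$$A_0^{(n,r)}(\vphi_r^0)\equiv\CF_1+\CF_2,\qquad B^{(n,r)}_{-1}(\vphi_r^0)\equiv\CF_1,\qquad C_{n,r}\,B_0^{(n,r')}(\vphi^0_{r'})\equiv\CF_2 .$$
This is the second identity.
\end{proof}

{\bf Remark.} The boundary case $r'=r$, which we have not used, gives a check on the normalizations. There the sum $x+y+1$ occurs only $r'-1$ times, so the function holomorphic at the origin is $\frac{x}{x+y}\bE(\nu_r(x,y))$. Comparing its restrictions to the diagonal and to the first axis yields $A_0^{(2r,r)}(\vphi_r^0)=2B_{-1}^{(2r,r)}(\vphi_r^0)$, in agreement with \cite[Theorem 4.2]{Ich}.

\section{Weak second term identity}\label{sec:weak}

\begin{thm}\label{thm:weak}
[Weak first and second term identities]
Let $r+1\leq n\leq 2r-1$, and let $\vphi\in S(V_r^n(\BA))$ lie in the $G(\BA)$-span of $\vphi_r^0$. Then, with $C_{n,r}$ as in \eqref{eq:C},
$$A^{(n,r)}_{-1}(\vphi)=B^{(n,r)}_{-2}(\vphi)=-C_{n,r}\,B^{(n,n-r)}_{-1}(\Ik(\vphi))$$
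and
$$B^{(n,r)}_{-1}(\vphi)+C_{n,r}\,B^{(n,n-r)}_0(\Ik(\vphi))\equiv A^{(n,r)}_0(\vphi)\mod\mathrm{Im}(A^{(n,r)}_{-1}).$$
\end{thm}

\begin{proof}
By \eqref{eq:equiv}, Lemma \ref{lem:unfold} and the equivariance of $\Ik$, the functions $\vphi$ that satisfy these identities form a $G(\BA)$-submodule of $S(V_r^n(\BA))$. Since $\Ik(\vphi_r^0)=\vphi^0_{r'}$, Theorem \ref{thm:spherical} shows that this submodule contains $\vphi_r^0$.
\end{proof}

\section{Appendix: Proof of Lemma \ref{lem:measure}}

Choose invariant $F$-rational top forms on $M_H$ and $N_H$. They give local measures $d_lp_v$ on $P_H(F_v)$ and $du_v$ on $N_H(F_v)$. Let $w=\left(\begin{smallmatrix}&1_\ell\\1_\ell&\end{smallmatrix}\right)\in H(F)$, and put
$$\mu_v(s)=\int_{N_H(F_v)}\Psi_v(wu,s)\,du_v,\qquad\mu(s)=\prod_v\mu_v(s).$$
The local integrals converge for $\mathrm{Re}(s)>(\ell-1)/2$. We express both $\kappa$ and $dh$ in terms of the numbers $\mu_v(\ell/2)$.

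The constant term of $E_H(h,s)$ along the Borel subgroup has one term for each Bruhat cell in $P_H\bs H$. At $s=\ell/2$ their exponents are distinct Weyl conjugates of the regular point $(\half,\ldots,\ell-\half)$. The one with the exponent of the constant functions is the term $\mu(s)\Psi(h,-s)$ of the open cell. Hence $\kappa=\Res_{s=\ell/2}\,\mu(s)$. For almost all $v$, the Gindikin-Karpelevich formula reads
$$\mu_v(s)=\prod_{i=1}^\ell\frac{L(2s-\ell+i,\eta_v^{i-1})}{L(2s+\ell+1-i,\eta_v^{i-1})}.$$
So the Euler product of $\mu(s)/\zeta_F(2s-\ell+1)$ converges absolutely near $s=\ell/2$, and
\begin{equation}\label{eq:kappa}
2\kappa=\Res_{s=1}\zeta_F\cdot\prod_v\frac{\mu_v(\ell/2)}{\zeta_{F_v}(1)} .
\end{equation}

The map $(p,u)\mapsto pwu$ is an open immersion $P_H\times N_H\to H$ defined over $F$. We can therefore choose an invariant $F$-rational top form on $H$ whose local measures are $dh_v=d_lp_v\,du_v$ on the open cell. The modulus character of $P_H(F_v)$ is $\Psi_v(\cdot,\ell/2)$. So, integrating a right $K_v$-invariant function, we get
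$$dh_v=\mu_v(\ell/2)\,d_lp_v\,dk_v .$$
The Tamagawa measure of $H(\BA)$ is $L(1,\eta)^{-1}\prod_vL(1,\eta_v)\,dh_v$, where $L(s,\eta)=\zeta_E(s)/\zeta_F(s)$. On the other hand, $d_lp=(\Res_{s=1}\zeta_E)^{-1}\prod_v\zeta_{E_v}(1)\,d_lp_v$. By \eqref{eq:kappa}, the Tamagawa measure is thus $2\kappa\,d_lp\,dk$. The Tamagawa number of a unitary group is $2$ \cite[\S 4.4]{W2}, so this measure is also $2\,dh$. \qed

\end{document}
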